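\documentclass[a4paper,11pt]{amsart}

\usepackage[left=2cm,top=3cm,bottom=2.5cm,right=2.5cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rf}{\mathcal{R}}
\newcommand{\Dia}{\mathfrak{D}_{\Gamma}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\gen}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{question*}{Question}
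\newtheorem{rem}[thm]{Remark}

\title{Automorphisms of Artin-Tits groups of types $\widetilde{D}$ and $\widetilde{E}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Paris and Soroko have asked for the automorphism groups of the affine Artin-Tits groups that cannot be studied through mapping class groups. We determine these groups in the exceptional types $\widetilde{E}_6$, $\widetilde{E}_7$ and $\widetilde{E}_8$, by an argument that also covers all types $\widetilde{D}_n$. Every automorphism is a product of an inner automorphism, a diagram automorphism and possibly the inversion of the generators. The main step is to show that, up to conjugation and inversion, an automorphism of the group is an automorphism of its dual partial order.
\end{abstract}

\maketitle

\section*{Introduction}

This article applies order-theoretic methods to the affine part of a problem of Paris and Soroko \cite[Problem 7.2]{PS_B}:

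\begin{question*}
What are the automorphism groups of the irreducible affine Artin-Tits groups of types other than $\widetilde{A}_n$ and $\widetilde{C}_n$?
\end{question*}

An Artin-Tits group $\Gamma$ has three obvious sources of automorphisms: conjugation, the group $\Dia$ of symmetries of its Coxeter graph, and the involution $\iota$ that inverts each standard generator. Dyer and Grossman \cite{DG} proved that these generate the automorphism group of a braid group. Charney and Crisp \cite{CC} treated the types $B_n$, $\widetilde{A}_n$ and $\widetilde{C}_n$, where further automorphisms occur, and the spherical type $D_n$ was settled in \cite{Soroko,CP,PS_D5}. The types $\widetilde{A}_n$ and $\widetilde{C}_n$ are the only irreducible affine families in the list of known cases given in \cite{PS_D5}. The results after \cite{DG} rest on embeddings into mapping class groups, and Paris and Soroko point out that this method is not available for the remaining groups.

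We will show that
\[
\Aut(\Gamma) = \Inn(\Gamma) \rtimes (\Dia \times \gen{\iota})
\]
whenever $\Gamma$ is of type $\widetilde{E}_6$, $\widetilde{E}_7$, $\widetilde{E}_8$ or $\widetilde{D}_n$ ($n \geq 4$). Together with \cite{CC}, this answers the question for all irreducible simply laced affine types. The types $\widetilde{B}_n$, $\widetilde{F}_4$ and $\widetilde{G}_2$ are not treated here.

Our starting point is an idea of Dietzel \cite{Dietzel}. He regards a left-ordered group as a subgroup of the automorphism group of its underlying ordered set, and controls order automorphisms through their effect on atoms. For spherical Artin-Tits groups, he deduces that the order automorphisms fixing $e$ are group automorphisms. We go in the opposite direction and prove that group automorphisms are essentially order automorphisms. The order in question is the dual one, which we recall in Section~\ref{sec:prelim} together with the results of McCammond and Sulway \cite{MS} and Paolini and Salvetti \cite{PaSa} on which we depend.

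In Section~\ref{sec:tori}, we enlarge an abelian group of left translations by one more order automorphism, the right translation by a Coxeter element $\delta$. The resulting group has a fundamental cycle of top dimension, and the Burau representation $\rho$ cannot fold this cycle. Consequently, $\rho$ detects positivity on most abelian subgroups of maximal rank. Supports of top-dimensional cycles were used to study quasiflats in \cite{BKS}, and the relation between $\rho$ and the dual order on braid groups was investigated by Calvez and Ito \cite{CI}.

In Section~\ref{sec:burau}, we deduce that composition with an automorphism $\varphi$ changes $\rho$ only in trivial ways. The linear algebra there is in the spirit of Formanek \cite{Formanek} and Sysoeva \cite{Sysoeva}. In Section~\ref{sec:aut}, a computation with meets moves the images of all generators to atoms at once, and the classification follows. This computation is a variant of Orevkov's normal form for the conjugates of an atom \cite{Orevkov}.

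\section{Preliminaries} \label{sec:prelim}

\subsection{Affine Artin-Tits groups}

Throughout, $\Gamma$ is of type $\widetilde{D}_n$ ($n \geq 4$) or $\widetilde{E}_n$ ($n = 6,7,8$), and $N = n+1$. The Coxeter graph is a tree on $S = \{1,\ldots,N\}$. The generators $\sigma_i,\sigma_j$ satisfy $\sigma_i\sigma_j\sigma_i = \sigma_j\sigma_i\sigma_j$ if $i,j$ are adjacent, and commute otherwise. We write $g \mapsto \bar{g}$ for the projection to the Coxeter group $W$, and $\ell: \Gamma \to \Z$ for the homomorphism with $\ell(\sigma_i) = 1$.

If $i,j$ are adjacent, conjugation by $\sigma_i\sigma_j\sigma_i$ exchanges $\sigma_i$ and $\sigma_j$. If $(i_1,\ldots,i_k)$ is a path, conjugation by $\sigma_{i_1}\cdots\sigma_{i_k}$ sends $\sigma_{i_l}$ to $\sigma_{i_{l+1}}$ for $l < k$. Hence all generators are conjugate, and so are all ordered pairs of adjacent generators. In particular, $\ell \circ \varphi = \pm\ell$ for every $\varphi \in \Aut(\Gamma)$.

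For a connected subset $J \subsetneq S$, the subgroup $\Gamma_J = \gen{\sigma_j : j \in J}$ is the spherical Artin-Tits group of $J$. We put $z_J = \sigma_j$ if $J = \{j\}$. Otherwise, $z_J$ is the $h_J$-th power of the product of the generators of $\Gamma_J$, where $h_J$ is the Coxeter number. In both cases, $z_J$ is central in $\Gamma_J$.

Let $S = S_+ \sqcup S_-$ be the bipartition of the tree, numbered so that $S_+$ comes first. We put
\[
\delta_{\pm} = \prod_{i \in S_{\pm}} \sigma_i, \qquad \delta = \delta_+\delta_- = \sigma_1\cdots\sigma_N, \qquad c = \bar{\delta}.
\]
Fix $m > 0$ such that $c^m$ is a translation; it is non-trivial. A reflection is \emph{horizontal} if it commutes with $c^m$.

\subsection{The dual order}

A \emph{Hurwitz move} replaces two consecutive entries $(t,t')$ of a tuple by $(tt't^{-1},t)$ or by $(t',t'^{-1}tt')$. The tuples obtained from $(\sigma_1,\ldots,\sigma_N)$ by such moves are the \emph{reduced factorizations} of $\delta$, and $\Rf$ denotes the set of all their entries. The monoid generated by $\Rf$ is the positive cone of a left-invariant partial order on $\Gamma$, the \emph{dual order}. Hurwitz moves can conjugate the first $j$ entries of a tuple by their product. In particular, conjugation by $\delta$ permutes the reduced factorizations, so $x \mapsto x\delta$ is an order automorphism.

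Let $X$ be the $N$-dimensional simplicial complex with vertex set $\Gamma$ whose maximal simplices are the chains
\[
(x,\ xt_1,\ xt_1t_2,\ \ldots,\ xt_1\cdots t_N = x\delta),
\]
where $x \in \Gamma$ and $(t_1,\ldots,t_N)$ is a reduced factorization. It is the universal cover of the interval complex of $c$. We need the following known results.

\begin{thm} \label{thm:dual}
\begin{enumerate}
\item The projection to $W$ is injective on $\Rf$. It maps the reduced factorizations of $\delta$ bijectively to the factorizations of $c$ into $N$ reflections.
\item $\Gamma$ is torsion-free and has trivial center.
\item There is a reduced factorization such that $\bar{t}_1,\ldots,\bar{t}_{n-1}$ are horizontal and generate a finite group.
\item $X$ is contractible.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) combines the transitivity of Hurwitz moves in $W$ \cite{IS} with the isomorphism between $\Gamma$ and its dual presentation \cite[Theorem C]{MS}. Part (2) is \cite[Theorem D]{MS}. For (3), factorize the complement of a translation in the interval below $c$, see \cite{MS}. Part (4) is proved in \cite[Section 6]{PaSa}.
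\end{proof}

The dual order on $\Gamma$ is not a lattice. McCammond and Sulway repair this by adding new atoms, the \emph{factored translations}. For our types, their results read as follows \cite[Theorems A and B, Sections 6--9]{MS}.

\begin{thm} \label{thm:MS}
There is an amalgamated product $G = \Gamma \ast_D F$ with $D \neq \Gamma$, carrying a left-invariant lattice order. The maps $\ell$ and $g \mapsto \bar{g}$ extend to homomorphisms from $G$ to $\frac{1}{3}\Z$ and to a group of Euclidean isometries. Moreover:
\begin{enumerate}
\item The positive cone $G^+$ is generated by its atoms. These are the elements of $\Rf$ and the factored translations, which have length $\frac{2}{3}$.
\item $\delta$ normalizes $G^+$, its left and right divisors coincide and include all atoms, and each $g \in G$ satisfies $g \geq \delta^{-k}$ for some $k$.
\item If a factorization of $\delta$ into atoms contains a factored translation, then its other entries are factored translations or have horizontal images. These factorizations are the maximal chains in the product of three noncrossing partition lattices of type $B$ that defines the Garside structure of $F$.
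\item The image of a factored translation is a translation whose component in the direction of $c^m$ is positive.
\end{enumerate}
\end{thm}

\begin{lem} \label{lem:MS}
\begin{enumerate}
\item If $t \in \Rf$ and $d$ is an atom of $G$ with $td \leq \delta$, then $d^{-1}td \in G^+$.
\item If $e \leq u \leq \delta$ and $\bar{u}$ has finite order, then each factorization of $u$ into atoms has all its entries in $\Rf$.
\end{enumerate}
\end{lem}

\begin{proof}
Extend the given product to a factorization of $\delta$ into atoms. It is a reduced factorization or is as in Theorem~\ref{thm:MS}(3). Both kinds are stable under Hurwitz moves, which gives (1). If a factored translation occurs in $u$, then $\bar{u}$ is a product of horizontal reflections and at least one translation as in Theorem~\ref{thm:MS}(4). So $\bar{u}$ moves all points by a fixed positive amount in the direction of $c^m$, and has infinite order.
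\end{proof}

\subsection{The Burau representation}

Let $\alpha_1,\ldots,\alpha_N$ be the basis of simple roots of $\Z^N$. Define a unimodular bilinear form $b$ by $b(\alpha_i,\alpha_i) = 1$, by $b(\alpha_i,\alpha_j) = -1$ for adjacent $i < j$, and by $b(\alpha_i,\alpha_j) = 0$ otherwise. For a root $\beta$, put
\[
R_{\beta}(y) = y - \bigl(b(\beta,y) + q\,b(y,\beta)\bigr)\beta.
\]
This map fixes a hyperplane and multiplies $\beta$ by $-q$. The \emph{Burau representation} $\rho: \Gamma \to \mathrm{GL}_N(\Z[q^{\pm 1}])$ is given by $\rho(\sigma_i) = R_{\alpha_i}$. At $q = 1$, it is the faithful reflection representation of $W$, and we identify $W$ with its image. The group $\rho(\Gamma)$ preserves the sesquilinear form
\[
h(x,y) = b(x^{*},y) + q\,b(y,x^{*}),
\]
where $*$ substitutes $q^{-1}$ for $q$. The form $h$ is nondegenerate over $\Q(q)$, and $\rho$ is absolutely irreducible because the graph is connected.

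\begin{lem} \label{lem:burau}
Let $(t_1,\ldots,t_N)$ be a reduced factorization, and let $\beta_i$ be a root of $\bar{t}_i$. Then $\rho(t_i) = R_{\beta_i}$, $b(\beta_i,\beta_i) = 1$, and $b(\beta_j,\beta_i) = 0$ for $j > i$. On the span of $\beta_1,\ldots,\beta_j$, the element $\rho(t_1\cdots t_j)$ acts as $q\,\bar{t}_1\cdots\bar{t}_j$. In particular, $\rho(\delta) = qc$.
\end{lem}

\begin{proof}
The first three assertions hold for $(\sigma_1,\ldots,\sigma_N)$. Let $\beta,\beta'$ be consecutive roots and $a = b(\beta,\beta')$. From $b(\beta',\beta) = 0$, we get $R_{\beta}(\beta') = \beta' - a\beta$ and $R_{\beta'}^{-1}(\beta) = \beta - a\beta'$. These vectors do not depend on $q$, and $h$ is invariant. Hence the three assertions are preserved by Hurwitz moves.

The matrix $B = (b(\beta_k,\beta_l))_{k,l \leq j}$ is upper unitriangular. Applying $R_{\beta_j},\ldots,R_{\beta_1}$ in turn to a vector with coordinates $y$ gives a vector with coordinates $y'$, where $By' = -qB^{\mathsf{T}}y$. This is Coxeter's formula, see \cite{Howlett}. Comparison with $q = 1$ proves the last assertions.
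\end{proof}

As $c^m$ is unipotent and non-trivial, $\rho(\delta^k)$ is not diagonalizable for $k \neq 0$. For a connected $J \subsetneq S$, the span $V_J$ of the $\alpha_j$ ($j \in J$) is nondegenerate for $h$. The element $\rho(z_J)$ acts on $V_J$ as the scalar $q^{h_J}$, or as $-q$ if $|J| = 1$, and it acts trivially on $V_J^{\perp}$.

We embed an algebraic closure of $\Q(q)$ into the field of complex Puiseux series, with $\val(q) = 1$. The \emph{slopes} of $g \in \Gamma$ are the valuations of the eigenvalues of $\rho(g)$, counted with multiplicity. Their sum is $\ell(g)$.

For $x \in \Gamma$, put $\Lambda(x) = \rho(x)\,\C[[q]]^N$. If $t \in \Rf$ has root $\beta$, then $\Lambda(t)$ is the preimage of the hyperplane $\ker b(\beta,\cdot)$ under reduction modulo $q$. Since $b$ is nondegenerate, we obtain:

\begin{lem} \label{lem:lattices}
The modules $\Lambda(xt)$ $(t \in \Rf)$ are pairwise distinct submodules of colength one in $\Lambda(x)$. Furthermore, $\Lambda(x\delta) = q\Lambda(x)$.
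\end{lem}

\section{Abelian groups of order automorphisms} \label{sec:tori}

\begin{defn}
A \emph{torus} is a subgroup of $\Gamma$ isomorphic to $\Z^n$. It is \emph{singular} if it contains a conjugate of $\delta^k$ for some $k \neq 0$.
\end{defn}

Given a torus $T$, we triangularize $\rho(T)$. For $g \in T$, let $v(g) = (v_1(g),\ldots,v_N(g))$ be the vector of valuations of the diagonal entries. We write $\varepsilon_1,\ldots,\varepsilon_N$ for the unit vectors of $\Q^N$, and $\mathbf{1}$ for their sum.

\begin{thm} \label{thm:flat}
Let $T$ be a non-singular torus.
\begin{enumerate}
\item The homomorphism $T \times \Z \to \Q^N$; $(g,k) \mapsto v(g) + k\mathbf{1}$ is injective.
\item If $g \in T$ and $v(g) = \varepsilon_j$ for some $j$, then a positive power of $g$ is conjugate to a product of elements of $\Rf$.
\end{enumerate}
\end{thm}

\begin{proof}
The group $\widehat{T} = T \times \Z \cong \Z^N$ acts on $X$ by the order automorphisms $x \mapsto gx\delta^k$. An element that stabilizes a simplex fixes its smallest vertex $x$, so that $g = x\delta^{-k}x^{-1}$. Hence the action is free. By Theorem~\ref{thm:dual}(4), the quotient has the homotopy type of an $N$-dimensional torus, and so it carries a non-zero cellular $N$-cycle modulo $2$. Lifting this cycle, we get a non-empty invariant set $\Sigma$ of $N$-simplices with finitely many orbits, such that each $(N-1)$-simplex is a face of an even number of members of $\Sigma$.

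Let $(x_0,\ldots,x_N) \in \Sigma$. The face obtained by omitting $x_0$ lies in exactly one other $N$-simplex, namely $(x_1,\ldots,x_N,x_1\delta)$. Therefore this \emph{shift} is a $\widehat{T}$-equivariant permutation of $\Sigma$. The $N$-simplices containing the face obtained by omitting $x_1$ are of the form $(x_0,x_1',x_2,\ldots,x_N)$. We pair off those that belong to $\Sigma$, and we do so $\widehat{T}$-equivariantly.

Choose a finite extension $K$ of $\C((q))$ over which $\rho(T)$ preserves a complete flag $0 = V_0 \subset \cdots \subset V_N$. Let $O$ be its valuation ring, and extend the modules $\Lambda(x)$ to $O$. After choosing a basis of $V_j/V_{j-1}$, the image of $\Lambda(x) \cap V_j$ in this quotient is $q^{\pi_j(x)}O$ for some $\pi_j(x) \in \Q$. The map $\pi = (\pi_1,\ldots,\pi_N)$ is order-preserving, and
\begin{equation} \label{eq:equivariance}
\pi(gx\delta^k) = \pi(x) + v(g) + k\mathbf{1}.
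\end{equation}
Put $f_j = \pi_1 + \cdots + \pi_j$. For $x \leq y$, the number $f_j(y) - f_j(x)$ is the length of $(\Lambda(x) \cap V_j)/(\Lambda(y) \cap V_j)$, normalized so that $O/qO$ has length one.

Consider two paired simplices, beginning with $(x_0,x_1,x_2)$ and $(x_0,x_1',x_2)$. By Lemma~\ref{lem:lattices}, we have $\Lambda(x_1) \cap \Lambda(x_1') = \Lambda(x_2)$. Let $A = \Lambda(x_1) \cap V_j$ and $A' = \Lambda(x_1') \cap V_j$. Since $(A+A')/A \cong A'/(A \cap A')$, we get
\begin{equation} \label{eq:subharmonic}
f_j(x_1) - f_j(x_0) \geq f_j(x_2) - f_j(x_1'),
\end{equation}
with equality if and only if $A + A' = \Lambda(x_0) \cap V_j$. Sum \eqref{eq:subharmonic} over the finite set $\Sigma/\widehat{T}$. The two sums agree, because the pairing and the shift permute this set. Hence equality always holds in \eqref{eq:subharmonic}. It follows that
\begin{equation} \label{eq:swap}
\pi(x_1) - \pi(x_0) = \pi(x_2) - \pi(x_1'), \qquad \min\{\pi_j(x_1),\pi_j(x_1')\} = \pi_j(x_0) \quad \text{for all } j.
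\end{equation}

Call the vectors $\pi(x_i) - \pi(x_{i-1})$ ($1 \leq i \leq N$) the \emph{increments} of a simplex of $\Sigma$. They are non-negative, and each has coordinate sum $1$. By \eqref{eq:swap}, the first two increments have disjoint supports, and passing to the paired simplex exchanges them. Using the shift, we can likewise exchange any two consecutive increments without leaving $\Sigma$ or changing $x_0$. So the increments can be put in any order, and their supports are pairwise disjoint. Therefore they are $\varepsilon_1,\ldots,\varepsilon_N$ in some order. We conclude that for each vertex $x$ of $\Sigma$ and each $j$, there is a $t \in \Rf$ such that $xt$ is a vertex of $\Sigma$ with $\pi(xt) = \pi(x) + \varepsilon_j$.

The image under $\pi$ of the vertex set of $\Sigma$ thus contains a translate of $\Z_{\geq 0}^N$. By \eqref{eq:equivariance}, it is also a finite union of cosets of the image of $\widehat{T}$. So the latter has rank $N$, which proves (1).

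It follows that $\pi$ has finite fibers on the vertex set of $\Sigma$. Let $v(g) = \varepsilon_j$, and choose vertices $y_0 < y_1 < \cdots$ of $\Sigma$ with $\pi(y_k) = \pi(y_0) + k\varepsilon_j$. The vertices $g^{-k}y_k$ lie in a single fiber. Hence $g^{-k}y_k = g^{-l}y_l$ for some $k < l$. This vertex $x$ satisfies $x < g^{l-k}x$, which proves (2).
\end{proof}

\begin{cor} \label{cor:flat}
A torus $T$ is non-singular if and only if $\rho(T)$ is diagonalizable. In this case, $\rho$ is injective on $T$. If $T_0 \leq T$ has rank $n - r$, then at least $N - r$ of the functions $v_i|_{T_0}$ are distinct, so $\rho(T_0)$ has at least $N - r$ joint eigenspaces.
\end{cor}

\begin{proof}
If $T$ is non-singular, the functions $(g,k) \mapsto v_i(g) + k$ span a space of dimension $N - r$ on $T_0 \times \Z$. For $r = 0$, we see that the $N$ diagonal characters are distinct, so $\rho(T)$ is diagonalizable. A singular torus contains an element whose image is not diagonalizable.
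\end{proof}

We will use two kinds of tori. A \emph{chain} is a sequence $S_1 \subset \cdots \subset S_n$ of connected subsets of $S$ with $|S_k| = k$. The elements $z_k = z_{S_k}$ commute. The description of $\rho(z_k)$ shows that they generate a torus with diagonalizable image, which we call the torus of the chain.

\begin{lem} \label{lem:delta_torus}
There is a torus $T_{\delta}$ containing $\delta^m$ such that the powers of $\delta^m$ are its only elements whose slopes are all equal.
\end{lem}

\begin{proof}
Take a factorization as in Theorem~\ref{thm:dual}(3), let $M$ be the order of $\gen{\bar{t}_1,\ldots,\bar{t}_{n-1}}$, and put $u_j = (t_1\cdots t_j)^M$ for $j \leq n-1$. For $i \leq j$, the conjugates of $t_i$ by $u_j$ and by $\delta^m$ lie in $\Rf$ and project to $\bar{t}_i$. Hence they are equal to $t_i$, and $T_{\delta} = \gen{\delta^m,u_1,\ldots,u_{n-1}}$ is abelian.

By Lemma~\ref{lem:burau}, $\rho(u_j)$ acts as $q^M$ on the span of $\beta_1,\ldots,\beta_j$ and trivially on the quotient. So the slopes of $\delta^{ma}\prod_j u_j^{a_j}$ are the numbers $ma + M\sum_{j \geq i}a_j$ for $i \leq n-1$, together with $ma$ taken twice. This shows that $T_{\delta}$ has rank $n$ and the required property.
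\end{proof}

\section{Automorphisms and the Burau representation} \label{sec:burau}

In this section, we fix $\varphi \in \Aut(\Gamma)$ and put $\rho' = \rho \circ \varphi$ and $g_i = \rho'(\sigma_i)$. As $\varphi$ is surjective, $\rho'$ is absolutely irreducible.

We also embed the algebraic closure of $\Q(q)$ into $\C$, sending $q$ to a transcendental number $e^{i\vartheta}$ with $\vartheta \neq 0$ small. Then $q^{-1/2}h$ is a Hermitian form on $V = \C^N$. Since the graph is a tree, its matrix is unitarily equivalent to $2\cos(\vartheta/2) - A$, where $A$ is the adjacency matrix. The largest eigenvalue of $A$ is $2$, and it is simple. So the form has signature $(n,1)$, and $\rho'(\Gamma)$ acts on complex hyperbolic space.

Recall that an element of $\mathrm{U}(n,1)$ is elliptic, loxodromic or parabolic \cite{CG}. The parabolic elements are exactly the non-diagonalizable ones. Such an element fixes a unique point at infinity and commutes with no loxodromic element. Two parabolic elements with different fixed points generate a group that contains a loxodromic element.

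We do not yet know that $\varphi$ preserves the non-singular tori. The next lemma finds one torus whose image is non-singular.

\begin{lem} \label{lem:good_torus}
There are an edge $\{i,j\}$, a torus $T$ such that $\rho'(T)$ is diagonalizable, and a subgroup $P \leq T$ of rank $n-1$ that centralizes $\sigma_i$ and $\sigma_j$.
\end{lem}

\begin{proof}
If some chain has no parabolic $\rho'(z_k)$, we take its torus, the edge $S_2$, and $P = \gen{z_2,\ldots,z_n}$. Assume that there is no such chain. Each chain then determines a point $\nu$ at infinity, the common fixed point of its parabolic elements, and $\nu$ is fixed by all its $\rho'(z_k)$. Every generator is the element $z_1$ of some chain, and $\rho'$ is irreducible. Hence $\nu$ is not the same for all chains.

Any two chains are connected by steps that change a single member. Indeed, the chains with a given $S_1$ correspond to the linear extensions of a rooted tree, and changing $S_1$ inside $S_2$ moves the root to a neighbor. So there are two chains with different points $\nu \neq \nu'$ that differ only in one member, $S_k \neq S_k'$.

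Let $T_0 = \gen{z_l : l \neq k}$. The elements of $\rho'(T_0)$ fix $\nu$ and $\nu'$, so they are not parabolic. Therefore $\rho'(z_k)$ and $\rho'(z_k')$ are parabolic, and $\rho'(T_0)$, which commutes with them, is elliptic. Choose $y \in \gen{z_k,z_k'}$ such that $\rho'(y)$ is loxodromic. Then $T = \gen{T_0,y}$ is a torus with diagonalizable image. We use the edge $S_2$, with $P = T_0$ if $k = 1$, and with $P = \gen{y,\ z_l : l \neq 1,k}$ if $k \geq 3$.

It remains to exclude $k = 2$. Apply Corollary~\ref{cor:flat} to $\varphi(T)$. As $\rho'(z_2)$ commutes with $\rho'(T_0)$ and is not diagonalizable, the joint eigenspaces of $\rho'(T_0)$ are one plane $U$ and $N-2$ lines. Let $M \supseteq U$ be a joint eigenspace of $\rho'(\gen{z_3,\ldots,z_n})$. It has dimension $2$ or $3$, and it is invariant under $\Gamma_{S_3}$. All generators of $\Gamma_{S_3}$ are conjugate in this group to $z_1 \in T_0$.

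If $M = U$, these generators act on $M$ as scalars. If $\dim M = 3$, then $z_1$ acts diagonalizably on $M$ with two eigenvalues. Their valuations differ, again by Corollary~\ref{cor:flat}. So $\Gamma_{S_2}$ acts on $M$ through a Hecke algebra of type $A_2$ whose parameter is not a root of unity. This algebra is semisimple. In both cases, the central element $z_2$ is diagonalizable on $M$, and hence on $V$. This is a contradiction.
\end{proof}

\begin{lem} \label{lem:planes}
For each edge $\{i,j\}$, the space $U_{ij} = \im(g_i - g_j)$ is a plane on which $\gen{g_i,g_j}$ acts irreducibly. For each path $(i,j,k)$, we have $U_{ij} \cap U_{jk} \neq 0$.
\end{lem}

\begin{proof}
All edges are conjugate, so it suffices to prove the first assertion for the edge of Lemma~\ref{lem:good_torus}. The joint eigenspaces of $\rho'(P)$ are lines and at most one plane. They are invariant under $g_i$ and $g_j$, and $g_i = g_j$ on each of the lines.

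Suppose that $\gen{g_i,g_j}$ is solvable. Then there is an element $y \neq e$ of the braid group $\gen{\sigma_i,\sigma_j}$ with $\rho'(y) = 1$. As $\rho'$ is injective on $P$ and $\Gamma$ is torsion-free, $\gen{P,y}$ is a torus. Its image is diagonalizable, so $\rho'$ is injective on it by Corollary~\ref{cor:flat}, which is absurd.

Hence a plane $U$ does occur, and $\gen{g_i,g_j}$ is irreducible on it. In dimension two, this means that $g_ig_j - g_jg_i$ is invertible on $U$. If $u \in U$ satisfies $g_iu = g_ju$, the braid relation shows that $g_iu$ lies in the kernel of $g_ig_j - g_jg_i$. So $g_i - g_j$ is invertible on $U$, and $U_{ij} = U$.

For the second assertion, put $E = g_i - g_j$ and $E' = g_k - g_j$. As $g_i$ and $g_k$ commute,
\[
Eg_k - g_jE = E'g_i - g_jE'.
\]
The two sides have their images in $U_{ij}$ and $U_{jk}$, respectively. If these planes meet trivially, then $Eg_k = g_jE$, so $g_k$ preserves $\ker E$. By unitarity, $\ker E = U_{ij}^{\perp}$. Hence $g_k$ preserves $U_{ij}$, and $U_{jk} = g_ig_jg_kU_{ij} = U_{ij}$, a contradiction.
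\end{proof}

\begin{lem} \label{lem:rank_one}
There is a scalar $\mu$ such that $g_i - \mu$ has rank one for all $i \in S$.
\end{lem}

\begin{proof}
For a connected $J \subseteq S$ with $|J| \geq 2$, let $M_J$ be the sum of the planes $U_{ij}$ over the edges in $J$. The $g_i$ ($i \in J$) agree modulo $M_J$, so $M_J$ is invariant under each of them. In particular, $M_S = V$. By Lemma~\ref{lem:planes}, adding a vertex to $J$ raises $\dim M_J$ by at most one. Hence $\dim M_J = |J|$ for all $J$.

Let $J$ be a path $(i,j,k)$. The line $U_{ij} \cap U_{jk}$ is invariant under $g_j$. As all ordered edges are conjugate, $g_j$ has the same characteristic polynomial on both planes. So it acts on their quotients by this line as the same scalar $\mu$. It is not scalar on either plane. Thus $g_j - \mu$ has rank one on $M_J$, and by conjugation the same holds for $g_i - \mu$ and $g_k - \mu$.

Assume inductively that $|J| \geq 3$ and that $L_j = (g_j - \mu)M_J$ is a line for each $j \in J$. Then $L_j = (g_j - \mu)U_{ij} \subset U_{ij}$ for each edge $\{i,j\}$ in $J$. Let $k \notin J$ be adjacent to $j \in J$. We claim that $(g_j - \mu)U_{jk} \subseteq L_j$.

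Suppose first that $j$ has two neighbors $i,i'$ in $J$. The line $U_{jk} \cap M_J$ lies in both $U_{ij}$ and $U_{i'j}$, so it is $L_j$. Comparing characteristic polynomials, we see that $g_j$ acts on $U_{jk}/L_j$ as $\mu$. Otherwise, there is a path $(l,i,j)$ in $J$. Conjugating it to $(i,j,k)$ turns the equation $(g_i - \mu)U_{li} = (g_i - \mu)U_{ij}$ into $(g_j - \mu)U_{ij} = (g_j - \mu)U_{jk}$. This proves the claim.

So $g_j - \mu$ has rank one on $M_{J \cup \{k\}}$. The same holds for the other generators indexed by $J \cup \{k\}$, since they are conjugate to $g_j$ in the group that they generate.
\end{proof}

\begin{pro} \label{pro:slopes}
After replacing $\varphi$ by $\varphi \circ \iota$ if necessary, the following holds for all $g \in \Gamma$. The elements $g$ and $\varphi(g)$ have the same slopes, and $\rho(\varphi(g))$ is diagonalizable if and only if $\rho(g)$ is.
\end{pro}

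\begin{proof}
The scalar $\mu$ is the only eigenvalue of $g_i$ with multiplicity at least $N-1$, so $\mu \in \Q(q)$. Both $\mu$ and $\mu^{-1}$ are integral over $\Z[q^{\pm 1}]$, hence $\mu = \pm q^a$ for some $a \in \Z$. Taking determinants, we can write the remaining eigenvalue as $-q'\mu$, with $q' = \pm q^p$ and $p \in \Z$.

Write $\mu^{-1}g_i(y) = y - f_i(y)\beta_i$, so that $f_i(\beta_i) = 1 + q'$. The vectors $\beta_i$ span a non-zero invariant subspace, so they form a basis. The commutation relations give $f_i(\beta_j) = 0$ for distinct non-adjacent $i,j$. The braid relations give $f_i(\beta_j)f_j(\beta_i) = q'$ for adjacent $i,j$. Since the graph is a tree, we can rescale the $\beta_i$ so that
\[
f_i(\beta_j) = b(\alpha_i,\alpha_j) + q'\,b(\alpha_j,\alpha_i).
\]
Hence $\rho'$ is equivalent to $g \mapsto \mu^{\ell(g)}\rho(g)|_{q = q'}$.

It follows that $\tr\rho'(g) \cdot \tr\rho'(g^{-1}) \in \Z[q^{\pm p}]$ for all $g$. For $g = \varphi^{-1}(\sigma_1)$, this product is $(n - q)(n - q^{-1})$, so $p = \pm 1$. Composing with $\iota$ if necessary, we may assume that $p = 1$. Now $\pm 1 = \ell(\varphi(\sigma_i)) = Na + 1$ forces $a = 0$. Thus $\rho'$ is obtained from $\rho$ by a sign character and the substitution $q \mapsto \pm q$. Neither affects slopes or diagonalizability.
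\end{proof}

\begin{pro} \label{pro:conjugacy}
Let $\varphi$ be normalized as in Proposition~\ref{pro:slopes}. Then $\ell \circ \varphi = \ell$, each $\varphi(\sigma_i)$ has a positive power that is conjugate into $G^+$, and $\varphi(\delta)$ is conjugate to $\delta$ in $G$.
\end{pro}

\begin{proof}
The first assertion holds because $\ell$ is the sum of the slopes. Let $T$ be the torus of a chain with $S_1 = \{i\}$. Then $\varphi(T)$ is non-singular by Corollary~\ref{cor:flat}, and $\varphi(\sigma_i)$ has slopes $1,0,\ldots,0$. So Theorem~\ref{thm:flat}(2) applies.

On the other hand, $\rho(\varphi(\delta^m))$ is not diagonalizable, so $\varphi(T_{\delta})$ is singular. Choose $t \in T_{\delta}$ such that $\varphi(t) = y\delta^ky^{-1}$ with $k > 0$. All slopes of $t$ are equal to $k$, so $t = \delta^k$ by Lemma~\ref{lem:delta_torus}. Put $g = \varphi(\delta)$, so that $g^ky\delta^{-k} = y$. The order automorphism $x \mapsto gx\delta^{-1}$ of $G$ then fixes the join
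\[
x = \bigvee_{i=0}^{k-1} g^iy\delta^{-i}.
\]
This means that $x^{-1}gx = \delta$.
\end{proof}

\section{The automorphism group} \label{sec:aut}

We now work in the lattice $G$. By Theorem~\ref{thm:MS}(1), its positive elements of length one are exactly the elements of $\Rf$.

\begin{lem} \label{lem:commuting_atoms}
Let $t_1,\ldots,t_k \in \Rf$ be distinct and pairwise commuting, and let $u = t_1\cdots t_k$. Then $u \leq \delta$, and the atoms below $u$ are exactly $t_1,\ldots,t_k$.
\end{lem}

\begin{proof}
We use induction on $k$. Put $u' = t_2\cdots t_k$. Then $u' \leq \delta$ and $t_1 \not\leq u'$, so $u' < t_1 \vee u' \leq u't_1$. As $t_1$ is an atom, we get $u = t_1 \vee u' \leq \delta$.

Let $\beta_i$ be a root of $\bar{t}_i$. Since the maps $R_{\beta_i}$ commute, we have $h(\beta_i,\beta_j) = 0$, and thus $b(\beta_i,\beta_j) = 0$, for $i \neq j$. Comparing colengths gives $\Lambda(u) = \bigcap_i \Lambda(t_i)$.

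Let $t \leq u$ be an atom. As $\bar{u}$ is an involution, Lemma~\ref{lem:MS}(2) shows that $t \in \Rf$ and $\Lambda(u) \subseteq \Lambda(t)$. Hence a root $\beta$ of $\bar{t}$ is a linear combination $\sum_i a_i\beta_i$. Here $a_i = b(\beta_i,\beta) \in \Z$ and $\sum_i a_i^2 = b(\beta,\beta) = 1$. So $\beta = \pm\beta_i$ for some $i$, and $t = t_i$.
\end{proof}

\begin{lem} \label{lem:normal_form}
Let $y_1,\ldots,y_k \in G$ be distinct commuting elements of length one, each having a positive power that is conjugate into $G^+$. Then there is an $x \in G^+$ such that all $t_i = xy_ix^{-1}$ lie in $\Rf$, and such that $u = t_1\cdots t_k$ satisfies
\[
ux \wedge \delta = u, \qquad x \wedge ux = e.
\]
\end{lem}

\begin{proof}
The non-negative powers of each $y_i$ are bounded below by a fixed power of $\delta$. As $\delta$ normalizes $G^+$, the same is true for the monoid $Y$ generated by the $y_i$. Lengths are discrete, so $p = \bigwedge Y$ exists and is a finite meet. It is the largest element of $G$ that satisfies $p \leq e$ and $p \leq y_ip$ for all $i$.

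Put $x = p^{-1}$. Then $t_i$ is positive of length one, so $t_i \in \Rf$. If $d \leq x$ is an atom, then $p < pd \leq e$. By the maximality of $p$, some $d^{-1}t_id$ is not positive.

An atom $d \leq u$ is one of the $t_i$, by Lemma~\ref{lem:commuting_atoms}, and so it commutes with all of them. Hence $x \wedge u = e$. If $d \leq u^{-1}\delta$ is an atom, then each $t_id$ is a right divisor of $ud \leq \delta$. So $t_id \leq \delta$, and $d^{-1}t_id$ is positive by Lemma~\ref{lem:MS}(1). Hence $x \wedge u^{-1}\delta = e$, that is, $ux \wedge \delta = u$. Finally, an atom below $x$ and $ux$ would lie below $ux \wedge \delta = u$, which contradicts $x \wedge u = e$.
\end{proof}

\begin{thm} \label{thm:order}
Let $\varphi \in \Aut(\Gamma)$. After composing $\varphi$ with an inner automorphism and possibly with $\iota$, the tuple $(\varphi(\sigma_1),\ldots,\varphi(\sigma_N))$ is a reduced factorization of $\delta$. In particular, $\varphi$ is then an automorphism of the dual order.
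\end{thm}

\begin{proof}
Normalize $\varphi$ as in Proposition~\ref{pro:slopes}. By Proposition~\ref{pro:conjugacy}, there is a $G$-conjugate $\varphi_1: \Gamma \to G$ of $\varphi$ with $\varphi_1(\delta) = \delta$. We apply Lemma~\ref{lem:normal_form} to the images of the generators in $S_+$ and to those in $S_-$. This gives
\[
\varphi_1(\delta_+) = x^{-1}ux, \qquad \varphi_1(\delta_-) = y^{-1}wy,
\]
where $x \wedge ux = y \wedge wy = e$ and $wy \wedge \delta = w$.

The product of these two elements is $\delta$, so $y^{-1}(wy) = (ux)^{-1}(x\delta)$. The fraction on the left is reduced. Therefore $ux = dy$, where $d = ux \wedge x\delta$. As $u \leq \delta \leq x\delta$, we have $u \leq d$. Hence $x = d'y$ for some $d' \in G^+$.

In the same way, $\delta^{-1}x^{-1}(ux)\delta = (wy)^{-1}(y\delta)$ shows that $y = d''\delta^{-1}x\delta$ for some $d'' \in G^+$. Comparing lengths, we find that $x = y$.

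Thus $uwx = x\delta \geq \delta$, and so $u^{-1}\delta \leq wx \wedge \delta = w$. As $\ell(u) + \ell(w) = N$, we conclude that $uw = \delta$. The elements $t_i = x\varphi_1(\sigma_i)x^{-1}$ therefore lie in $\Rf$ and have product $\delta$. By Theorem~\ref{thm:dual}(1), they form a reduced factorization.

We have found an $a \in G$ with $a\varphi(\sigma_i)a^{-1} = t_i$ for all $i$. Then $a\Gamma a^{-1} \subseteq \Gamma$. If $a \notin \Gamma$, the group $a\Gamma a^{-1}$ fixes two vertices of the Bass-Serre tree of $\Gamma \ast_D F$, and hence an edge at the vertex $a\Gamma$. This is impossible, since $D \neq \Gamma$. So $a \in \Gamma$.

Automorphisms commute with Hurwitz moves. Hence the normalized automorphism permutes the reduced factorizations, and therefore it permutes $\Rf$.
\end{proof}

As in \cite{Dietzel}, it remains to identify an order automorphism from its effect on the atoms.

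\begin{pro} \label{pro:order_automorphisms}
If $\varphi \in \Aut(\Gamma)$ maps $(\sigma_1,\ldots,\sigma_N)$ to a reduced factorization of $\delta$, then $\varphi \in \Inn(\Gamma)\,\Dia$.
\end{pro}

\begin{proof}
Let $\beta_i$ be a root of the image of $\varphi(\sigma_i)$ in $W$. By Lemma~\ref{lem:burau}, $b(\beta_j,\beta_i) = 0$ for $j > i$. For $i < j$, the relations of $\Gamma$ give $b(\beta_i,\beta_j) = \pm 1$ if $i,j$ are adjacent, and $b(\beta_i,\beta_j) = 0$ otherwise. As the graph is a tree, we can choose the signs of the $\beta_i$ so that $b(\beta_i,\beta_j) = b(\alpha_i,\alpha_j)$ for all $i,j$.

The form $b$ is unimodular, so $\alpha_i \mapsto \beta_i$ is an automorphism of the root lattice that preserves the symmetrized form. Every such automorphism lies in $\pm(W \rtimes \Dia)$ \cite[Corollary 5.10]{Kac}. So $\varphi$ induces an automorphism of $W$ that differs from some $\gamma \in \Dia$ by an inner automorphism.

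If $\gamma$ preserves $S_+$ and $S_-$, put $\psi = \gamma$. Otherwise, put $\psi(g) = \delta_+\gamma(g)\delta_+^{-1}$. In both cases, $\psi(\delta) = \delta$. Moreover, $\psi(\sigma_i) \in \Rf$, because $\delta_+\sigma_j\delta_+^{-1}$ is either $\sigma_j$ or $\delta\sigma_j\delta^{-1}$.

The automorphisms of $W$ induced by $\varphi$ and $\psi$ differ by conjugation with an element that centralizes $c$. The centralizer of a Coxeter element in an irreducible Coxeter group is generated by that element \cite{HW}. So there is a $k$ such that $\varphi(\sigma_i)$ and $\delta^k\psi(\sigma_i)\delta^{-k}$ have the same image in $W$ for all $i$. Both lie in $\Rf$, so they are equal.
\end{proof}

We arrive at the classification.

\begin{thm} \label{thm:main}
Let $\Gamma$ be an Artin-Tits group of type $\widetilde{E}_6$, $\widetilde{E}_7$, $\widetilde{E}_8$ or $\widetilde{D}_n$ $(n \geq 4)$. Then $\Inn(\Gamma) \cong \Gamma$ and
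\[
\Aut(\Gamma) = \Inn(\Gamma) \rtimes (\Dia \times \gen{\iota}).
\]
The outer automorphism groups are listed in the following table:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c}
Type & $\Out(\Gamma)$ \\ \hline
$\widetilde{E}_6$ & $\Sym_3 \times \Z_2$ \\
$\widetilde{E}_7$ & $\Z_2 \times \Z_2$ \\
$\widetilde{E}_8$ & $\Z_2$ \\
$\widetilde{D}_4$ & $\Sym_4 \times \Z_2$ \\
$\widetilde{D}_n$ $(n \geq 5)$ & $(\Z_2 \wr \Z_2) \times \Z_2$
\end{tabular}
\end{center}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:order} and Proposition~\ref{pro:order_automorphisms}, $\Aut(\Gamma)$ is generated by $\Inn(\Gamma)$ and the commuting subgroups $\Dia$ and $\gen{\iota}$. The center of $\Gamma$ is trivial by Theorem~\ref{thm:dual}(2).

An element of $\Dia\,\iota$ changes the sign of $\ell$, so it is not inner. If $\gamma \in \Dia$ is inner, then some $w \in W$ sends each $\alpha_i$ to $\pm\alpha_{\gamma(i)}$. The sign is constant because the graph is connected, and it is positive because $W$ is infinite. Hence $w = e$, and $\gamma$ is trivial. The table lists the groups $\Dia \times \Z_2$.
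\end{proof}

\begin{rem}
All automorphisms in Theorem~\ref{thm:main} preserve the normal closure of the elements $\sigma_i^2$. So the pure Artin-Tits group $\ker(\Gamma \to W)$ is a characteristic subgroup of $\Gamma$ in these types.
\end{rem}

\begin{rem}
The restriction to simply laced graphs enters mainly in two places. Section~\ref{sec:burau} uses that all edges are conjugate, and Section~\ref{sec:aut} uses that a positive element of length one lies in $\Rf$. The first property fails in types $\widetilde{B}_n$, $\widetilde{F}_4$ and $\widetilde{G}_2$, and the second fails in types $\widetilde{B}_n$ and $\widetilde{F}_4$. These types therefore need additional arguments.
\end{rem}

\end{document}
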